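\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic geodesic surfaces and smooth symmetries]
{Exotic copies of totally geodesic surfaces and smooth symmetries of hyperbolic 4-manifolds}
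\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the recently announced smoothly knotted $2$--sphere with infinite cyclic group, we show that every closed oriented totally geodesic surface embedded in a closed oriented nonpositively curved $4$--manifold has infinitely many exotic copies. This answers a question of Baykur and Sunukjian. In a hyperbolic manifold, the smooth extendable mapping class group of the copies can be any subgroup of the topological one. The ambient manifolds behave in the same way: for every closed negatively curved $4$--manifold $X$ and every group $G$ of isometries, there are infinitely many smooth structures on $X$ whose diffeomorphisms realize exactly $G\subseteq\Out(\pi_1X)$. The main geometric step, which does not use the knot, shows that the cover associated to the normal closure of high powers of closed geodesics is exhausted by $1$--handlebodies.
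\end{abstract}

\maketitle

\section{Introduction}

By Mostow rigidity, a closed hyperbolic $4$--manifold has the same symmetries up to homotopy whether one asks for isometries, diffeomorphisms or homeomorphisms. The same is true of a pair formed by such a manifold and a totally geodesic surface. We show that this agreement depends entirely on the standard smooth structure. With the topology held fixed, the smooth symmetries can be cut down to any prescribed subgroup, in infinitely many ways.

Surfaces in this paper are closed, connected, oriented and smoothly embedded. An \emph{exotic copy} of $F\subset X$ is a surface that is topologically, but not smoothly, ambiently isotopic to $F$. For oriented $X$, we write
\[
 \E^\infty(X,F)\subseteq\E^0(X,F)\subseteq\Mod(F)
\]
for the groups of mapping classes induced by orientation-preserving diffeomorphisms, respectively homeomorphisms, of the pair.

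Baykur and Sunukjian \cite{BS} used rim surgery to produce exotic surfaces satisfying successively smaller upper bounds on $\E^\infty$, and Niu \cite{NiuRigid} made both groups trivial by means of the complement group. Baykur and Sunukjian also found a totally geodesic surface of genus $40$ in a closed hyperbolic $4$--manifold with $\E^0=\{1\}$. They suggested that it might have no exotic copy, and asked in \cite[Section~5]{BS} whether any such rigid totally geodesic surface can have one. For the ambient manifolds, Farrell and Jones \cite{FJ1,FJ2} constructed exotic smoothings of certain high-dimensional hyperbolic manifolds and showed that outer automorphisms need not be realized smoothly. Bustamante and Tshishiku \cite{BT} showed that the loss of symmetry there can be arbitrarily large. Exotic closed aspherical $4$--manifolds were first built in \cite{DHHRS}, by the reflection group trick.

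Our constructions start from the following result.

\begin{thm}[{OpenAI \cite[Theorems~1.1 and~1.2]{OAknot}}]
\label{thm:input}
There is a smooth $2$--sphere $K$ in the standard $S^4$ whose exterior $E$ has $\pi_1E\cong\Z$ and whose complement is not diffeomorphic to $S^1\times\R^3$.
\end{thm}

That preprint dates from December 2026, and we have not checked its proof. We use only the statement above, in the form recorded in \cite[(1.1)]{NiuBrunnian}. Theorems~\ref{thm:a} and~\ref{thm:b} are deduced from it. Theorem~\ref{thm:c} and Theorem~\ref{thm:thin} are independent of it.

\begin{main}[Exotic copies with prescribed symmetry]
\label{thm:a}
Let $F$ be a totally geodesic surface in a closed oriented $4$--manifold $X$ of nonpositive sectional curvature.
\begin{enumerate}
\item There are surfaces $F_1,F_2,\ldots\subset X$, all topologically isotopic to $F$, such that the pairs $(X,F),(X,F_1),(X,F_2),\ldots$ are pairwise nondiffeomorphic.
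\item If $X$ is hyperbolic and $G$ is any subgroup of $\E^0(X,F)$, they can be chosen so that $\E^\infty(X,F_i)=G$ for every $i$.
\end{enumerate}
\end{main}

In (2), $F_i$ is identified with $F$ by the topological isotopy, so that $\E^0(X,F_i)=\E^0(X,F)$. Part (1) answers the question of Baykur and Sunukjian for every totally geodesic surface, rigid or not. It also applies to linear tori in $T^4$, to fibers in products of surfaces of positive genus, and to embedded geodesic curves in compact ball quotients.

\begin{main}[Smooth structures with prescribed symmetry]
\label{thm:b}
Let $X$ be a closed $4$--manifold of negative sectional curvature, and let $G$ be any subgroup of $\Isom(X)\subseteq\Out(\pi_1X)$. There are infinitely many pairwise nondiffeomorphic smooth manifolds $X'$, each with a homeomorphism to $X$, such that
\[
 \operatorname{im}\bigl(\Diff(X')\to\Out(\pi_1X)\bigr)=G.
\]
If $X$ is oriented and $G$ preserves the orientation, the given action of $G$ is smooth on $X'$.
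\end{main}

For hyperbolic $X$, every subgroup of $\Out(\pi_1X)$ therefore occurs. Taking $G=\{1\}$, every closed negatively curved $4$--manifold has infinitely many smooth structures in which all diffeomorphisms are homotopic to the identity. No passage to a finite cover is needed. Connected sums with exotic $4$--spheres, such as those announced in \cite{OAsphere} (see also \cite{Conditional}), cannot give this. It is true that $X\#\Sigma$ is exotic whenever the punctured $\Sigma$ does not embed in $\R^4$, as one sees in the universal cover. But every orientation-preserving diffeomorphism of $X$ is isotopic to one fixing a ball, and so survives in $X\#\Sigma$.

The last theorem shows that all of smooth $2$--knot theory is visible on a single totally geodesic surface.

\begin{main}[Local knots persist]
\label{thm:c}
Let $F$ be a totally geodesic surface with $F^2=0$ in a closed oriented negatively curved $4$--manifold, and let $J,J'\subset S^4$ be oriented $2$--knots. Then $F\#J$ and $F\#J'$ are smoothly isotopic if and only if $J$ and $J'$ are.
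\end{main}

The genus-$40$ surface of \cite{BS} lies in an oriented hypersurface, so it has square zero. Thus any counterexample to the smooth unknotting conjecture for $2$--spheres gives an exotic copy of it.

Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Sections~\ref{sec:surfaces} and~\ref{sec:ambient}. In both we replace neighborhoods of loops by copies of $E$. Niu \cite{NiuBrunnian} used this operation along iterated commutators to construct exotic Brunnian links in $S^4$; see also the circle surgery arguments of Akhmedov and Park \cite{AP}. From Niu we take the commutators and the idea of detecting the operation through embeddings of $E$. Section~\ref{sec:surfaces} applies them equivariantly to the infinite link of planes covering $F$.

Theorem~\ref{thm:b} needs more. There the loops are essential in $X$, so they unwrap in the universal cover, and Theorem~\ref{thm:input} says nothing about the infinite cyclic cover of $E$. We work instead in a cover in which all the loops stay closed. When the loops are high powers of geodesics, their normal closure is known to be free \cite{Delzant,DGO}. In dimension four this does not determine the smooth type of the cover. We prove that the cover is exhausted by smooth $1$--handlebodies, by combining Greendlinger's lemma with the Grove--Shiohama theory of distance functions \cite{GroveShiohama}.

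Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:c}, and Section~\ref{sec:questions} lists some open problems.

\section{Exotic copies of totally geodesic surfaces}
\label{sec:surfaces}

We first set up the construction and an obstruction that will serve for both Theorem~\ref{thm:a} and Theorem~\ref{thm:b}.

\subsection{Infection along tubes}

Fix $K$ as in Theorem~\ref{thm:input}, and write $S^4=E\cup(D^2\times S^2)$, so that $\partial E=S^1\times S^2$. The knot is topologically trivial by \cite[Theorem~11.7A]{FQ}, and every homeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ by \cite{Gluck}. We may therefore fix a homeomorphism $S^1\times D^3\to E$ that is the identity on the boundary. The smooth knotting of $K$ enters only through the next statement.

\begin{lem}
\label{lem:noembedding}
No smooth embedding $E\to S^1\times\R^3$ induces an isomorphism on $\pi_1$.
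\end{lem}

\begin{proof}
Let $A$ be a compact connected $4$--manifold with $\partial A\cong S^1\times S^2$ and with $\pi_1\partial A\to\pi_1A$ an isomorphism. Niu shows by an infinite swindle that if $A$ has such an embedding, then $\Int A\cong S^1\times\R^3$ \cite[Theorem~2.1]{NiuBrunnian}. Apply this to $A=E$.
\end{proof}

Let $W$ be a connected $4$--manifold without boundary. A \emph{tube} in $W$ is a smooth embedding $\iota\colon S^1\times D^3\to W$, and its \emph{core} is $\iota|_{S^1\times0}$. We use two standard consequences of general position.
\begin{itemize}
\item[(T1)] Two tubes are isotopic if their differentials along the cores give freely homotopic loops in the frame bundle of $W$.
\item[(T2)] If two finite families of disjoint tubes are isotopic member by member, then a single ambient isotopy carries one family to the other.
\end{itemize}

Let $\iota_0$ be the inclusion of the first piece of $S^4=(S^1\times D^3)\cup(D^2\times S^2)$. Let $D\subset S^4$ be the $4$--ball complementary to a small open ball in the second piece. Fix an orientation-preserving tube $j$ in $\Int(S^1\times D^3)$ whose core winds twice around $S^1$. By (T1), we can choose its framing so that $\iota_0j$ is isotopic to $\iota_0$ in $\Int D$.

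To \emph{infect} $W$ along $\iota$, remove the interior of the image of $\iota j$ and glue in $E$ by $\iota j|_{S^1\times S^2}$. We allow any locally finite family of disjoint tubes. The resulting smooth manifold $W'$ comes with a homeomorphism
\[
 k\colon W\to W'
\]
that is the identity outside the tubes, and we use $k$ to identify fundamental groups. If a core represents $w$, the inserted copy of $E$ carries $\langle w^2\rangle$. Winding twice makes the following lemma independent of framings.

\begin{lem}
\label{lem:null}
Let $W$ be oriented, and let $W'$ be obtained by infection along finitely many tubes with null-homotopic cores. There is a diffeomorphism $h\colon W'\to W$ such that $hk$ is topologically isotopic to the identity.
\end{lem}

\begin{proof}
Let $\tau(z,v)=(z,R_zv)$, where $R_z$ rotates $D^3$ by $z\in S^1$ about an axis. Along a loop of winding number $n$, the differential of $\tau$ represents $n\in\pi_1\mathrm{GL}^+(4,\R)=\Z/2$. Hence $\tau j$ is isotopic to $j$.

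Let $\iota$ be one of the tubes. Choose an embedding $b\colon D\to W$ such that $b\iota_0$ and $\iota$ induce the same orientation. By (T1), $\iota$ is isotopic to $b\iota_0$ or to $b\iota_0\tau$. In both cases $\iota j$ is isotopic to $b\iota_0j$, and so to $b\iota_0$. By (T2), we may choose the balls $b(D)$ disjoint and with $\iota j=b\iota_0$ for each tube.

Infection replaces each $b(D)$ by the complement of a small open ball in $E\cup(D^2\times S^2)=S^4$. By the disk theorem, this is diffeomorphic to $D$ relative to the boundary, which defines $h$. The homeomorphism $hk$ is supported in disjoint balls, so the Alexander trick isotopes it to the identity.
\end{proof}

\subsection{An obstruction from normal closures}

A \emph{$1$--handlebody} is a compact orientable smooth $4$--manifold built from $0$-- and $1$--handles. Call a compact subset of $W$ \emph{thin} if it lies in the interior of a smoothly embedded $1$--handlebody. Call $W$ \emph{thin} if it is orientable and all its compact subsets are thin.

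\begin{lem}
\label{lem:thin}
Let $W$ be orientable.
\begin{enumerate}
\item The union of a thin compact set with finitely many smooth compact arcs is thin. In particular, the $1$--handlebody in the definition may be taken connected.
\item If $W$ is thin, so is every covering space of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add one embedded arc at a time. Move the boundary of the handlebody slightly, so that it is transverse to the arc and misses its endpoints. Then add a narrow neighborhood of the part of the arc that lies outside. This attaches only $0$-- and $1$--handles. For (2), the preimage of a $1$--handlebody is a locally finite union of $0$-- and $1$--handles, and a compact set meets finitely many of them.
\end{proof}

\begin{prop}
\label{prop:obstruction}
Let $W'$ be obtained from $W$ by infection, and let $R\subseteq\pi_1W$ be the normal closure of the cores. Suppose that $e\colon E\to W'$ is a smooth embedding with $e_*\pi_1E$ conjugate to $\langle w\rangle$, and that the cover of $W$ corresponding to $\langle w\rangle R$ is thin. Then $w$ has finite order in $\pi_1W/R$.
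\end{prop}

\begin{proof}
Otherwise there is a homomorphism $\varphi\colon\langle w\rangle R\to\Z$ with kernel $R$ and $\varphi(w)=1$. Let $\widehat W$ be the cover in the statement. Since $R$ is normal, the preimage of each tube is a disjoint union of tubes, and $\varphi$ vanishes on their cores. Infecting $\widehat W$ along all of them gives the corresponding cover of $W'$. The map $e$ lifts to an embedding $\hat e$ into this cover such that $\varphi\hat e_*$ is an isomorphism.

The compact set $k^{-1}\hat e(E)$ meets finitely many of the tubes. Choose a connected $1$--handlebody $Z\subset\widehat W$ containing this set and these tubes in its interior. Let $Z'$ be $Z$ infected along these tubes only. Then $\hat e$ may be regarded as an embedding in $Z'$.

Now embed $Z$ in $S^1\times\R^3$ so that the induced map on $\pi_1$ is the one given by $\varphi$. To do so, thicken a wedge of circles with the required winding numbers. The cores of our tubes become null-homotopic. By Lemma~\ref{lem:null}, infecting $S^1\times\R^3$ along them gives $S^1\times\R^3$ again. We obtain an embedding $E\to Z'\to S^1\times\R^3$ that is an isomorphism on $\pi_1$, contrary to Lemma~\ref{lem:noembedding}.
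\end{proof}

\subsection{Brunnian sets of planes}

Let $F\subset X$ be as in Theorem~\ref{thm:a}, and let $\PP$ be the set of components of the preimage of $F$ in the universal cover $\wt X\cong\R^4$. It is a locally finite family of disjoint complete totally geodesic planes. It is infinite, since no finite-index subgroup of $\pi_1X$ is a surface group. For finite $T\subset\PP$, put
\[
 W_T=\wt X\setminus\bigcup_{P\in T}P.
\]

\begin{lem}
\label{lem:planes}
The manifold $W_T$ is thin, and $\pi_1W_T$ has a free basis consisting of one meridian for each plane of $T$.
\end{lem}

\begin{proof}
Choose $o\in W_T$. The squared distance from $o$ is proper and has positive definite Hessian, both on $\wt X$ and on each plane. So its restriction to each plane has one critical point, a nondegenerate minimum. Take a large ball about $o$ and remove narrow open tubular neighborhoods of the planes in $T$. By \cite[Proposition~6.2.1]{GS}, what remains has one $0$--handle and, for each plane, one $1$--handle representing a meridian. These handlebodies exhaust $W_T$, and the inclusions between them are homotopy equivalences.
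\end{proof}

Fix a finite group $G_0$ of orientation-preserving isometries of $X$ that preserve $F$, and let $\Lambda_0$ be the group of all their lifts to $\wt X$. Fix also a set $S=\{P_1,\ldots,P_m\}\subset\PP$ with $m\geq1$ elements. Choose based meridians $x_1,\ldots,x_m$ that freely generate $\pi_1W_S$. We take their meridian disks small and their connecting arcs disjoint from every plane of $\PP$. Set
\[
 \eta=[x_1,[x_2,\ldots,[x_{m-1},x_m]\ldots]],
\]
with $\eta=x_1$ if $m=1$. If $P_i\notin T$, then $x_i$ is trivial in $W_T$, and hence so is $\eta$. On the other hand, $\eta$ has infinite order in $\pi_1W_S$, and hence in $\pi_1W_T$ for all $T\supseteq S$.

The fixed sets of nontrivial elements of $G_0$ have codimension at least two. After a small perturbation, the projection of $\eta$ to $X\setminus F$ is therefore embedded and disjoint from its $G_0$--translates. Let $\iota$ be a narrow tube about it, and let $X_S$ be $X$ infected along the tubes $g\iota$, $g\in G_0$. The surface $F$ lies in $X_S$, the group $G_0$ acts smoothly on $(X_S,F)$, and $k$ is equivariant. The cores are null-homotopic in $X$, so Lemma~\ref{lem:null} gives a diffeomorphism $h\colon X_S\to X$. Thus
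\[
 F_S:=h(F)=hk(F)\subset X
\]
is a smooth surface topologically isotopic to $F$, and $(X,F_S)\cong(X_S,F)$.

The universal cover $\wt X_S$ is $\wt X$ infected along tubes about the loops $\lambda\eta$, $\lambda\in\Lambda_0$, and it still contains the planes of $\PP$. Call a finite set $T\subset\PP$ \emph{knotted} if there is a smooth embedding of $E$ in $\wt X_S\setminus\bigcup_{P\in T}P$ that is nontrivial on $\pi_1$.

\begin{prop}
\label{prop:knotted}
A finite set $T\subset\PP$ is knotted if and only if it contains $\lambda S$ for some $\lambda\in\Lambda_0$. For the uninfected pair $(X,F)$, no set is knotted.
\end{prop}

\begin{proof}
If $\lambda S\subseteq T$, the copy of $E$ inserted along $\lambda\eta$ carries the nontrivial element $(\lambda\eta)^2$. Otherwise every core is null-homotopic in $W_T$. By Lemmas~\ref{lem:thin} and~\ref{lem:planes}, all covers of $W_T$ are thin. Proposition~\ref{prop:obstruction}, with $R=\{1\}$, shows that any embedded $E$ carries a finite subgroup of the free group $\pi_1W_T$, hence the trivial one. The same argument applies when there are no tubes.
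\end{proof}

To control symmetries we choose $S$ to have none.

\begin{lem}
\label{lem:asymmetric}
Suppose that $X$ is hyperbolic, and let $\Lambda_F$ be the group of lifts to $\mathbb H^4$ of all isometries of $X$ preserving $F$. For every $m\geq3$ there is a set $S\subset\PP$ with $m$ elements whose setwise stabilizer in $\Lambda_F$ is trivial.
\end{lem}

\begin{proof}
Distinct planes of $\PP$ are a positive distance apart, so they have a unique common perpendicular. Take any set $S_0$ of $m-1$ planes, and let $\delta$ be the largest distance between two of them. The stabilizer $Q$ of $S_0$ permutes the midpoints of their common perpendiculars. Since $\Lambda_F$ is discrete, $Q$ is finite.

Choose $\xi\in\partial\mathbb H^4$ that is fixed by no nontrivial element of $Q$ and lies on the boundary of no plane of $S_0$. A small half-space neighborhood $U$ of $\xi$ is disjoint from its nontrivial $Q$--translates, and is farther than $\delta$ from each plane of $S_0$. Pairs of endpoints of axes of $\pi_1X$ are dense. So some element has its attracting point in the interior of $U$ and its repelling point off the boundary of a given plane. A high power of it moves that plane to a plane $P\subset U$.

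In $S=S_0\cup\{P\}$, the plane $P$ is the only member farther than $\delta$ from all the others. An element stabilizing $S$ therefore preserves $P$ and lies in $Q$, so it is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

A diffeomorphism between two of our pairs lifts to the universal covers. It induces a bijection of $\PP$ under which knotted sets correspond to knotted sets. By Proposition~\ref{prop:knotted}, $|S|$ is the least size of a knotted set for $(X,F_S)$, while $(X,F)$ has no knotted set. Taking $G_0=\{1\}$ and letting $|S|$ vary proves (1).

Now let $X$ be hyperbolic. We recall the argument by which \cite[Section~4]{BS} identifies $\E^0(X,F)$, since we also need its effect on $\PP$. Let $\Psi$ be a homeomorphism of $(X,F)$ preserving both orientations. By Mostow rigidity it is homotopic to an isometry $u$, and suitable lifts $\wt\Psi$ and $\tilde u$ are a bounded distance apart. Totally geodesic planes at finite Hausdorff distance coincide, so
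\begin{equation}
\label{eq:sameplanes}
 \tilde u(P)=\wt\Psi(P)\qquad\text{for all }P\in\PP.
\end{equation}
Hence $u(F)=F$, and the geodesic homotopy gives $[u|_F]=[\Psi|_F]$. So the finite group of isometries of $(X,F)$ preserving both orientations maps onto $\E^0(X,F)$.

Let $G_0$ be the preimage of $G$ in this finite group, and take $S$ as in Lemma~\ref{lem:asymmetric}. Since $G_0$ acts smoothly on $(X_S,F)$, we have $G\subseteq\E^\infty(X_S,F)$.

Conversely, let $\Phi$ be a diffeomorphism of $(X_S,F)$ preserving both orientations, and let $u$ be the isometry associated to $\Psi=k^{-1}\Phi k$. By \eqref{eq:sameplanes}, $\tilde u$ permutes the minimal knotted sets, which are the $\Lambda_0$--translates of $S$. So $\tilde uS=\lambda S$ for some $\lambda\in\Lambda_0$, and the choice of $S$ forces $\tilde u=\lambda$. Thus $u\in G_0$ and $[\Phi|_F]=[u|_F]\in G$. Letting $|S|=3,4,\ldots$ proves (2). \qed

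\begin{remark}
By Proposition~\ref{prop:knotted}, $F_S$ is not totally geodesic for any nonpositively curved metric on $X$. It can nevertheless be hidden from a given branched cover. Suppose that $Y\to X$ is a $d$--fold cyclic cover branched along $F$, and replace each $x_i$ by $x_i^d$ in the definition of $\eta$. The proofs above are unchanged. The tubes now lift to tubes with null-homotopic cores in $Y$, so the corresponding cover branched along $F_S$ is diffeomorphic to $Y$, by Lemma~\ref{lem:null}.
\end{remark}

\section{Breaking the symmetries of the ambient manifold}
\label{sec:ambient}

We now infect $X$ along essential loops. To apply Proposition~\ref{prop:obstruction}, we must show that the cover corresponding to their normal closure is thin. Throughout this section $X$ is closed with sectional curvature at most $-1$, and $\Gamma=\pi_1X$.

\subsection{High powers of closed geodesics}

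Let $\CC$ be a finite nonempty set of conjugacy classes of maximal cyclic subgroups of $\Gamma$. Let $\LL$ be the locally finite family of their axes in $\wt X$; these lines may cross. For an even integer $N>0$ and $L\in\LL$, let $g_L$ be the $N$th power of a generator of the stabilizer of $L$, and let $\ell_L$ be its translation length. Then
\[
 H(\CC,N)=\langle g_L\mid L\in\LL\rangle
\]
is a normal subgroup of $\Gamma$, and it preserves the orientation of $\wt X$.

Write $\pi_L$ for the nearest-point projection to $L$, and set $d_L(x,y)=d(\pi_Lx,\pi_Ly)$. We use the following standard facts; see \cite{BH}.
\begin{itemize}
\item[(G1)] There is $\kappa\geq1$ such that, whenever $d_L(x,y)\geq\kappa$, the segment $[x,y]$ passes within $\kappa$ of both $\pi_Lx$ and $\pi_Ly$, and
\[
 d(x,y)\geq d(x,L)+d_L(x,y)+d(y,L)-\kappa.
\]
\item[(G2)] If $d(x,z)>\kappa$ and a segment starting at $x$ passes within $\kappa$ of $z$, then its angle with $[x,z]$ is at most $\arcsin(\kappa/d(x,z))$.
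\item[(G3)] For each $r$ there is $\theta(r)$ such that the closed $r$--neighborhoods of distinct lines of $\LL$ meet in a set of diameter at most $\theta(r)$.
\end{itemize}
Neither $\kappa$ nor $\theta$ depends on $N$. We also use Greendlinger's lemma from small cancellation theory over hyperbolic groups.

\begin{lem}[Greendlinger's lemma]
\label{lem:greendlinger}
For all sufficiently large $N$, the following holds. If $p\in\wt X$ and $1\neq h\in H(\CC,N)$, then some $L\in\LL$ satisfies $d_L(p,hp)\geq\frac34\ell_L$.
\end{lem}

This is the geometric form of the lemma \cite[Theorem~3.5]{Coulon}, applied to the family $(\langle g_L\rangle,L)$; see \cite{Olshanskii,Delzant} for earlier versions. Its hypotheses hold after a fixed rescaling of the metric, because the overlaps in (G3) stay bounded while $\min\ell_L\to\infty$. The loss in the estimate is then independent of $N$, and so is eventually less than $\frac14\ell_L$.

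\begin{lem}
\label{lem:infiniteorder}
For all sufficiently large $N$, if $\langle c\rangle$ is a maximal cyclic subgroup whose class is not in $\CC$, then $c$ has infinite order in $\Gamma/H(\CC,N)$. The bound on $N$ may depend on $c$.
\end{lem}

\begin{proof}
Suppose $1\neq c^n\in H(\CC,N)$. Apply Lemma~\ref{lem:greendlinger} with $p$ on the axis of $c$. By (G1), that axis contains two points within $\kappa$ of some $L\in\LL$ that are at least $\frac34\ell_L-2\kappa$ apart. For large $N$ this contradicts (G3) for the family enlarged by the axes of the conjugates of $c$.
\end{proof}

\subsection{A thin covering space}

\begin{thm}
\label{thm:thin}
For all sufficiently large even $N$, the manifold $M=\wt X/H(\CC,N)$ is thin.
\end{thm}

\begin{proof}
Write $H=H(\CC,N)$. Fix an $H$--orbit $O\subset\wt X$, and let $f(x)=d(x,O)$. This descends to a proper function on $M$, with sublevel sets $M_r=\{f\leq r\}$. We will push $M_{r+1/8}$ into an arbitrarily small neighborhood of the union of $M_r$ and finitely many closed geodesics.

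Set $a=4\kappa$ and $s=4a+10$. Choose $T$, and then $N$, so that Lemma~\ref{lem:greendlinger} holds and
\begin{equation}
\label{eq:constants}
 T-3>\max\{\theta(a+2)+\kappa,\ 8\kappa(a+2)\},
 \qquad
 \tfrac14\ell_L\geq T+s+\kappa\quad(L\in\LL).
\end{equation}
Say that $q\in O$ is \emph{nearest} to $x$ if $d(x,q)=f(x)$, and \emph{almost nearest} if $d(x,q)\leq f(x)+s$.

We will twice use the following uniqueness statement.
\begin{itemize}
\item[(U)] If $y$ is within $a+2$ of both $L$ and $L'$, and some point $q$ has $d_L(y,q)\geq T-3$ and $d_{L'}(y,q)\geq T-3$, then $L=L'$.
\end{itemize}
Indeed, by (G1) and convexity, the initial part of $[y,q]$ of length $T-3-\kappa$ stays within $a+2$ of both lines. This length exceeds $\theta(a+2)$.

\smallskip
\noindent\emph{Step 1. If $q\neq q'$ are almost nearest to $x$, there is $L\in\LL$ with $d_L(x,q)\geq T$ and $d_L(x,q')\geq T$. If moreover $\angle_x(q,q')\geq\pi/6$, then $d(x,L)\leq a$.}

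For any $L$, choose $n$ with $d_L(x,g_L^nq)\leq\frac12\ell_L$. Since $g_L^nq\in O$,
\[
 d(x,q)-s\leq f(x)\leq d(x,g_L^nq)\leq d(x,L)+\tfrac12\ell_L+d(q,L).
\]
With (G1), this gives $d_L(x,q)\leq\frac12\ell_L+s+\kappa$. The same bound holds for $q'$. Lemma~\ref{lem:greendlinger} provides $L$ with $d_L(q,q')\geq\frac34\ell_L$. By the triangle inequality, both $d_L(x,q)$ and $d_L(x,q')$ are at least $\frac14\ell_L-s-\kappa\geq T$.

Both $[x,q]$ and $[x,q']$ pass within $\kappa$ of $\pi_Lx$. If $d(x,L)>a$, then (G2) bounds the angle between them by $2\arcsin\frac14<\pi/6$.

\smallskip
Call $x\notin O$ \emph{singular} if two of its nearest points subtend an angle of at least $\pi/3$ at $x$. The singular set $\Sigma$ is closed and $H$--invariant. Let $\Sigma_L$ be the set of $x\in\Sigma$ such that $d(x,L)\leq a$ and $d_L(x,q)\geq T$ for every $q$ almost nearest to $x$.

\smallskip
\noindent\emph{Step 2. We have $\Sigma=\bigcup_L\Sigma_L$.}

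Let $q,q'$ be nearest points to $x$ at an angle of at least $\pi/3$, and let $L$ be given by Step~1. Any almost nearest point $q''$ makes an angle of at least $\pi/6$ with one of them, say $q$. Step~1 applied to $q,q''$ gives a line $L'$ within $a$ of $x$, with $d_{L'}(x,q)\geq T$ and $d_{L'}(x,q'')\geq T$. By (U), $L'=L$. Hence $x\in\Sigma_L$.

\smallskip
For $i=1,2$ and each $L$ with $\Sigma_L\neq\varnothing$, define
\[
 B^i_L=\{y\mid d(y,L)\leq a+i,\ \ d(\pi_Ly,\pi_L\Sigma_L)\leq i\}.
\]
These closed sets form locally finite $H$--invariant families. Each contains the perpendicular $[\pi_Ly,y]$ through any of its points $y$.

\smallskip
\noindent\emph{Step 3. The sets $B_L^2$ are pairwise disjoint. If $y\in B_L^2$ and $y'\in[\pi_Ly,y]$, then $f(y')\leq f(y)+\frac18$.}

Given $y\in B_L^2$, choose $x\in\Sigma_L$ with $d_L(x,y)\leq3$. Then $d(x,y)\leq2a+5=s/2$. So any $q$ nearest to $y$ is almost nearest to $x$, and therefore $d_L(y,q)\geq T-3$. Disjointness follows from (U).

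Put $z=\pi_Ly$. By (G1) and (G2), the sine of the angle between $[z,q]$ and $L$ is at most $\kappa/(T-3)$. The segment $[z,y]$ is perpendicular to $L$. Along it, the convex function $d(\cdot,q)$ therefore has derivative at least $-\kappa/(T-3)$ at $z$, and hence everywhere. By \eqref{eq:constants},
\[
 f(y')\leq d(y',q)\leq d(y,q)+\frac{(a+2)\kappa}{T-3}\leq f(y)+\tfrac18.
\]

\smallskip
\noindent\emph{Step 4. Two flows.}

At a point outside $\Sigma\cup O$, the unit vectors pointing to the nearest points have pairwise inner products greater than $\frac12$. Extend one of them to a local unit vector field. The nearest points of nearby points are among those of the given point, so the inequality persists nearby. A partition of unity on $M$ now gives a smooth $H$--invariant field $V$ on $\wt X\setminus(\Sigma\cup O)$ with $|V|\leq1$, along which $f$ decreases at rate at least $\frac12$.

Multiply $V$ by an invariant cutoff function that vanishes near $\Sigma\cup O$ and equals $1$ outside the open $\frac12$--neighborhood of this set. Let $\psi$ be the time-$\frac12$ map of the resulting field. Then $f\psi\leq f$. According as the trajectory of $x$ avoids that neighborhood, comes within $\frac12$ of $O$, or comes within $\frac12$ of $\Sigma$, we have
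\begin{equation}
\label{eq:trichotomy}
 f(\psi x)\leq f(x)-\tfrac14,
 \qquad\text{or}\qquad
 f(\psi x)\leq1,
 \qquad\text{or}\qquad
 \psi x\in\bigcup_LB_L^1.
\end{equation}
The last case uses Step~2.

Next take the smooth field $-\frac12\operatorname{grad}d(\cdot,L)^2$ on each of the disjoint sets $B_L^2$. Multiply it by an invariant cutoff function that equals $1$ on $\bigcup B_L^1$ and is supported in the interior of $\bigcup B_L^2$. Its flow $\sigma_t$ moves points toward $L$ along perpendiculars. By Step~3,
\begin{equation}
\label{eq:squeeze}
 f\sigma_t\leq f+\tfrac18\qquad\text{for all }t\geq0.
\end{equation}
Moreover, $\sigma_t(B_L^1)$ lies within $(a+1)e^{-t}$ of $L$. Both fields are bounded and $H$--invariant, so $\psi$ and $\sigma_t$ descend to diffeomorphisms of $M$.

\smallskip
\noindent\emph{Step 5. Induction on $r$.}

By Lemma~\ref{lem:greendlinger} and \eqref{eq:constants}, nontrivial elements of $H$ move every point by more than $6$. So $M_3$ is an embedded ball, and $M_2$ is thin.

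Suppose that $M_r$ is thin, where $r\geq2$. Each line of $\LL$ projects to a closed geodesic in $M$. Let $A$ be the union of the finitely many of these that meet $M_{r+a+2}$. By Lemma~\ref{lem:thin}(1), $M_r\cup A$ lies in the interior of a $1$--handlebody $Z$.

Let $x\in M_{r+1/8}$. In the first two cases of \eqref{eq:trichotomy}, inequality \eqref{eq:squeeze} gives $\sigma_t\psi x\in M_r$. In the third, $\sigma_t\psi x$ is within $(a+1)e^{-t}$ of $A$. For large $t$, the set $M_{r+1/8}$ therefore lies in the interior of the $1$--handlebody $(\sigma_t\psi)^{-1}(Z)$. So every $M_r$ is thin.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:b}}

Rescale so that the curvature is at most $-1$. It suffices to construct, for each $n$, pairwise nondiffeomorphic manifolds $X_1,\ldots,X_n$ with the stated properties.

\smallskip
\noindent\emph{Choice of geodesics.}
The group $\Out(\Gamma)$ is finite \cite[5.4.A]{Gromov}. So $\Lambda=\Aut(\Gamma)$ is a hyperbolic group containing $\Gamma$ as a normal subgroup of finite index. If a finite subgroup $Q\subset\Lambda$ is normalized by $\Gamma$, then $[Q,\Gamma]\subseteq Q\cap\Gamma=\{1\}$, and so $Q=\{1\}$.

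A nonelementary subgroup of a hyperbolic group that normalizes no nontrivial finite subgroup contains arbitrarily many pairwise noncommensurable elements of infinite order, each of which generates its own maximal elementary subgroup; see \cite[Section~3]{Olshanskii} or \cite[Corollary~5.7]{Hull}. We thus obtain $c_1,\ldots,c_n\in\Gamma$ such that the subgroups $\langle c_i\rangle$ are maximal cyclic, self-normalizing in $\Lambda$, and pairwise nonconjugate in $\Lambda$. Write $[c_i]$ for the $\Gamma$--conjugacy class of $\langle c_i\rangle$. It follows that the classes $[c_i]$ lie in $n$ distinct free orbits of $\Out(\Gamma)$.

Let $\CC$ be the union of these orbits, and put
\[
 \CC_m=G\cdot\{[c_1],\ldots,[c_m]\}\subseteq\CC,
 \qquad m=1,\ldots,n.
\]
Choose an even $N$ so large that Theorem~\ref{thm:thin} holds for $\CC$, and Lemma~\ref{lem:infiniteorder} holds for every $\CC_m$ and every class in $\CC\setminus\CC_m$.

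\smallskip
\noindent\emph{The manifolds.}
Choose a tube $\iota_i$ in $X$ whose core represents $c_i^N$. This is possible since $N$ is even. Isotope the tubes $g\iota_i$, $g\in G$, to pairwise disjoint tubes $\iota_{g,i}$. Let $X_m$ be $X$ infected along all $\iota_{g,i}$ with $i\leq m$. It is homeomorphic to $X$ via $k$.

For $u\in G$, each $u\iota_{g,i}$ is isotopic to $\iota_{ug,i}$. By (T2), $u$ is isotopic to a diffeomorphism that permutes the parametrized tubes. This induces a diffeomorphism of $X_m$ in the same outer class, so the image of $\Diff(X_m)$ contains $G$. If $G$ preserves an orientation of $X$, the fixed sets of its nontrivial elements have codimension at least two. For generic narrow $\iota_i$ we can then take $\iota_{g,i}=g\iota_i$, and $G$ itself acts smoothly on $X_m$.

\smallskip
\noindent\emph{The invariant.}
Say that $[c]\in\CC$ is \emph{marked} in $X_m$ if there is a smooth embedding $e\colon E\to X_m$ with $e_*\pi_1E$ conjugate to $\langle c^{2N}\rangle$. We claim that the marked classes are exactly those of $\CC_m$.

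These classes are marked by construction. Conversely, let $[c]\in\CC$ be marked. The normal closure of the cores is $R=H(\CC_m,N)$, and
\[
 \langle c^{2N}\rangle R\subseteq H(\CC,N).
\]
By Theorem~\ref{thm:thin} and Lemma~\ref{lem:thin}(2), the cover corresponding to $\langle c^{2N}\rangle R$ is thin. Proposition~\ref{prop:obstruction} shows that $c$ has finite order modulo $R$. So $[c]\in\CC_m$ by Lemma~\ref{lem:infiniteorder}, proving the claim.

Now let a diffeomorphism $X_m\to X_{m'}$ induce $\alpha\in\Out(\Gamma)$. The set $\CC$ is invariant under $\alpha$, and marked classes correspond to marked classes. Hence $\alpha\CC_m=\CC_{m'}$. Since $|\CC_m|=m|G|$, we get $m=m'$. Moreover, $\alpha[c_1]$ lies in $\CC_m$ and in the orbit of $[c_1]$, so it equals $g[c_1]$ for some $g\in G$. The orbit is free, so $\alpha=g$. \qed

\section{Local knots on a totally geodesic surface}
\label{sec:local}

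The proof of Theorem~\ref{thm:c} first moves the isotopy into $F\times D^2$. It then uses the fact that $F\times[0,1]$ embeds in a $3$--ball to recover the knot from the exterior of the surface.

\begin{proof}[Proof of Theorem~\ref{thm:c}]
Only one direction needs proof. Suppose that $F\#J$ and $F\#J'$ are smoothly isotopic in $X$. The normal exponential map identifies the cover of $X$ corresponding to $\pi_1F$ with the normal bundle $F\times\R^2$. The zero section is the only compact component of the preimage of $F$. Indeed, a plane covering a compact component has its boundary circle in the limit set of $\pi_1F$, and a totally geodesic plane is determined by its boundary.

So $F\#J$ and $F\#J'$ have unique compact lifts $F_J$ and $F_{J'}$, and the lifted isotopy carries one to the other. After cutting off and rescaling, we obtain a diffeomorphism $\Phi$ of $F\times D^2$, isotopic to the identity relative to the boundary, with $\Phi(F_J)=F_{J'}$.

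Let $I=[0,1]$, let $B\subset\Int(F\times I)$ be a $3$--ball, and let $E_J$ be the exterior of $J$. The exterior of $F_J$ is
\[
 Z_J=\bigl((F\times I\setminus\Int B)\times S^1\bigr)\cup E_J,
\]
where $\partial B\times S^1$ is identified with $\partial E_J=S^2\times S^1$ by the normal framing. To see this, recall that the exterior of a connected sum is obtained by gluing the two exteriors along the product of a disk and a meridian. Take a collar $S^2\times I\times S^1$ in $E_J$, and note that the boundary sum of $F\times I$ and $S^2\times I$ is $F\times I\setminus\Int B$.

By uniqueness of tubular neighborhoods, we may assume that $\Phi$ restricts to a diffeomorphism $Z_J\to Z_{J'}$. It is the identity on the outer boundary, and on the inner boundary it has the form
\[
 (x,z)\longmapsto(\phi(x),v(x)z),
 \qquad \phi\in\Diff^+(F),\quad v\colon F\to S^1.
\]
Since $\Phi$ is homotopic to the identity of $F\times D^2$, the map $\phi$ is homotopic, hence isotopic, to the identity. The circle coordinate extends to classes in $H^1(Z_J)$ and $H^1(Z_{J'})$. These correspond under $\Phi$, because restriction of $H^1$ to the outer boundary is injective. Restricting to the inner boundary shows that $v$ is null-homotopic. After an isotopy in a collar, $\Phi$ is therefore the identity near both boundary components.

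Now embed $F\times I$ in $\Int D^3$, preserving orientation, and extend $\Phi$ by the identity over $(D^3\setminus F\times I)\times S^1$. We obtain a diffeomorphism
\[
 \bigl((D^3\setminus\Int B)\times S^1\bigr)\cup E_J
 \longrightarrow
 \bigl((D^3\setminus\Int B)\times S^1\bigr)\cup E_{J'}
\]
that is the identity on the boundary. The two sides are $E_J$ and $E_{J'}$ with collars attached. Gluing in $S^2\times D^2$ gives a diffeomorphism $(S^4,J)\to(S^4,J')$ preserving both orientations. An orientation-preserving diffeomorphism of $S^4$ is isotopic to one that is the identity on a ball containing $J$. Hence $J$ and $J'$ are isotopic.
\end{proof}

\section{Final comments}
\label{sec:questions}

Our obstruction relies on covering spaces that are exhausted by $1$--handlebodies. A general aspherical $4$--manifold need not have any.

\begin{question}
Does every $\pi_1$--injective surface of positive genus in a closed aspherical smooth $4$--manifold have an exotic copy?
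\end{question}

Theorem~\ref{thm:b} uses the abundance of normal subgroups in a hyperbolic group. In $\Z^4$, Proposition~\ref{prop:obstruction} can see at most the rational span of the cores.

\begin{question}
Which subgroups of $\mathrm{GL}(4,\Z)$ are the image of $\Diff(X')$ for a smooth manifold $X'$ homeomorphic to $T^4$?
\end{question}

Finally, the proof of Theorem~\ref{thm:c} needs the normal circle bundle to extend over the $3$--ball.

\begin{question}
Does Theorem~\ref{thm:c} hold when $F^2\neq0$?
\end{question}

\end{document}
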